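\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Graphs admitting a Schwarz rearrangement]{The vertex-transitive graphs that admit a discrete Schwarz rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An enumeration of the vertices of a graph defines a rearrangement of functions: the $n$-th largest value is placed at the $n$-th vertex. We determine all connected, locally finite, vertex-transitive graphs on which some enumeration satisfies the P\'olya-Szeg\"o inequality. Up to replacing vertices by cliques, the infinite ones are the powers of regular trees of cliques, and the finite ones are the powers of cycles and the members of one recursively defined family. On all of them the Riesz inequality holds as well. The method applies to nonlocal energies, and shows that a finitely generated group carrying such a rearrangement is virtually free. On $\Z^d$, $d\ge2$, where the exact inequality fails, we prove that ordering by distance satisfies it up to an absolute constant, independent of the dimension and of the exponent.
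\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Schwarz symmetrization replaces a nonnegative function on $\R^d$ by the radially decreasing function with the same distribution. It lowers Dirichlet integrals and raises convolution integrals with decreasing kernels. These are the P\'olya-Szeg\"o and Riesz inequalities, and they identify the optimizers of many variational problems. They also hold on spheres \cite{BT} and on hyperbolic spaces. In each of these spaces a single nested family of sets, the balls, is optimal for all the problems at once. Our aim is to find the homogeneous graphs that carry such a family.

Let $G=(V,E)$ be a connected, locally finite graph with at least two vertices, and let $x_1\prec x_2\prec\cdots$ be an enumeration of $V$. For a finitely supported $u\ge0$, let $u^\#(x_n)$ be the $n$-th largest value of $u$. The two inequalities read
\begin{equation}\label{PS}
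\|\nabla u^\#\|_p\le\|\nabla u\|_p
\end{equation}
and, for nonincreasing $\kappa\ge0$,
\begin{equation}\label{Riesz}
\sum_{x,y}u(x)v(y)\kappa(d(x,y))\le\sum_{x,y}u^\#(x)v^\#(y)\kappa(d(x,y)).
\end{equation}
We call the enumeration a \emph{Schwarz order} if \eqref{PS} holds with $p=2$ for all such $u$.

The theory on $\Z$ is due to Hardy, Littlewood and P\'olya \cite[Chapter X]{HLP}. Pruss \cite{Pruss} studied \eqref{Riesz} on general graphs, proved it on regular trees, and derived a Faber-Krahn inequality from it. The inequality also holds on cycles and on the octahedron, whereas the cube $\Z_2^3$ and the plane $\Z_3^2$ have no Schwarz order; see \cite{Pruss,Pruss2}. Pruss asked what happens on lattices. Hajaiej, Han and Hua \cite{HHH} showed that $\Z^2$ has no Schwarz order. As a substitute they iterated one-dimensional rearrangements on $\Z^d$. The outcome is not determined by the distribution of $u$, but it is a useful tool; see for instance \cite{CKLM,HJT}. Steinerberger \cite{St} gave isoperimetric conditions that are sufficient for \eqref{PS}, and obtained all exponents on regular trees.

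These works provide examples, counterexamples and sufficient conditions. To our knowledge, no characterization of the graphs with a Schwarz order was available. We give one for all vertex-transitive graphs. It involves the following constructions.
\begin{itemize}
\item In the \emph{power} $G^r$, $r\ge1$, two vertices are adjacent if their distance in $G$ is between $1$ and $r$.
\item The \emph{blow-up} $G[K_n]$ replaces each vertex by a clique of size $n$, and each edge by all edges between the two cliques.
\item For $m,s\ge2$, let $T_{m,s}$ be the tree whose two colour classes have degrees $m$ and $s$. The \emph{tree of cliques} $X_{m,s}$ is the first class, two vertices being adjacent if they are at distance two in $T_{m,s}$. Each vertex lies in $m$ maximal cliques of size $s$. Thus $X_{m,2}$ is the $m$-regular tree and $X_{2,2}=\Z$.
\item For $n\ge1$ and $0\le\delta\le n$, let $I_{n,\delta}$ be the bipartite graph on two copies of $\Z/n\Z$ in which $i$ is joined to $i+1,\dots,i+\delta$ on the other side. Let $\mathcal B$ be the smallest class of bipartite graphs, with specified sides, that contains every $I_{n,\delta}$ and is closed under two operations: taking a disjoint union of copies of one graph, and taking the \emph{bipartite complement}, which exchanges edges and non-edges between the sides.
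\end{itemize}

\begin{theorem}[Classification]\label{thm:main}
Let $G$ be a connected, locally finite, vertex-transitive graph with at least two vertices. The following are equivalent.
\begin{enumerate}[(i)]
\item Some enumeration satisfies \eqref{PS} for some $p\in[2,\infty)$.
\item Some enumeration satisfies \eqref{Riesz} for every nonincreasing $\kappa\ge0$, and \eqref{PS} for every $p\in[1,\infty]$.
\item $G\cong G_0[K_n]$, where $n\ge1$ and $G_0$ is a power of a tree of cliques $X_{m,s}$, a power of a cycle, or the complement of a graph in $\mathcal B$.
\end{enumerate}
\end{theorem}

In particular, no vertex-transitive graph with one end has a Schwarz order. The third family in (iii) contains the triangular prism and, more generally, the complement of any disjoint union of equal even cycles.

The obstruction persists if edges are given weights or long-range interactions are allowed. A \emph{homogeneous weight} on a countable set $V$ is a symmetric function $w:V\times V\to[0,\infty)$ that vanishes on the diagonal, has finite row sums, is invariant under a transitive group $\Gamma$ of permutations, and is such that the graph $\{w>0\}$ is connected. A Schwarz order for $w$ is an enumeration for which $u\mapsto u^\#$ does not increase the energy
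\[
\mathcal E_w(u)=\frac12\sum_{x,y}w(x,y)|u(x)-u(y)|^2 .
\]

\begin{theorem}[Nonlocal energies]\label{thm:weights}
Suppose that a homogeneous weight $w$ on an infinite set $V$ has a Schwarz order. Then one of the following holds.
\begin{enumerate}[(a)]
\item There are $\Gamma$-invariant partitions of $V$ into finite blocks, each coarser than the previous one, whose blocks through $x_1$ exhaust $V$.
\item There are an action of $\Gamma$ on some $X_{m,s}$, an equivariant surjection $\pi:V\to X_{m,s}$ with finite fibres, and a nonincreasing function $W$, such that $w(x,y)=W(d(\pi x,\pi y))$ whenever $\pi x\ne\pi y$.
\end{enumerate}
\end{theorem}

It follows that no translation invariant homogeneous weight on $\Z^d$, $d\ge2$, has a Schwarz order; see Corollary~\ref{cor:groups}. On lattices one must therefore allow a constant in \eqref{PS}. Gupta and Steinerberger \cite{GS} obtained the constant $2^{1/p}$ on $\Z^2$, and constants $c_d$ depending on the dimension on $\Z^d$. We show that the dimension plays no role.

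\begin{theorem}[Dimension-free P\'olya-Szeg\"o inequality]\label{thm:lattice}
There is an absolute constant $C$ with the following property. Enumerate $\Z^d$ in any way such that $\|x_n\|_1$ is nondecreasing. Then
\[
\sum_{xy\in E}\Phi\Big(\frac{|u^\#(x)-u^\#(y)|}{C}\Big)\le\sum_{xy\in E}\Phi\big(|u(x)-u(y)|\big)
\]
for every finitely supported $u\ge0$ and every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. In particular, $\|\nabla u^\#\|_p\le C\|\nabla u\|_p$ for all $d\ge1$ and $1\le p\le\infty$.
\end{theorem}

The main idea of the classification is that \eqref{PS} has many cases of equality. Take a ball for the Green function and add one point of the next sphere. Every choice of that point is optimal, and equality forces all the choices to be combinatorially alike. Hence the level sets of the Green function form an association scheme, and the closest pairs form a distance-regular graph. Comparing the first and last vertices of its spheres then identifies this graph. The graphs $X_{m,s}$ are known from the work of Macpherson \cite{Mac} and Ivanov \cite{Iv} as the infinite distance-transitive and distance-regular graphs of finite degree, but we do not need those theorems. The converse uses polarization, following Baernstein and Taylor \cite{BT} and Pruss \cite{Pruss}.

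Section 2 fixes the notation. The association scheme is constructed in Section 3, and Theorem~\ref{thm:weights} is proved in Section 4. Section 5 shows that the list in Theorem~\ref{thm:main} is complete. Section 6 contains the positive results, including Theorem~\ref{thm:lattice}, and Section 7 gives applications. The polarization lemma is in the appendix.

\section{Preliminaries}

\subsection{Graphs and rearrangements}
Given an enumeration of $V$, we write:
\begin{itemize}
\item $F_n=\{x_1,\dots,x_n\}$ for the initial segments, and $S^\#=F_{|S|}$ for a finite set $S$;
\item $N[x]$ for the set consisting of $x$ and its neighbours in $G$;
\item $E(S,T)$ for the number of pairs $(x,y)\in S\times T$ with $x\sim y$;
\item $\|\nabla u\|_p^p=\sum_{xy\in E}|u(x)-u(y)|^p$, with the usual meaning for $p=\infty$.
\end{itemize}
A function is \emph{decreasing} if it is nonincreasing along the enumeration. The definition of $u^\#$ extends to nonnegative $u\in l^2(V)$, and the Hardy-Littlewood inequality $\ip uv\le\ip{u^\#}{v^\#}$ holds for every enumeration. For finitely supported $u\ge0$ and $\lambda\ge0$, counting edge by edge gives
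\begin{equation}\label{coarea}
\sum_{xy\in E}\big(|u(x)-u(y)|-\lambda\big)_+=\int_0^\infty E\big(\{u>t+\lambda\},\{u\le t\}\big)\,dt .
\end{equation}
Every convex $\Phi\ge0$ with $\Phi(0)=0$ is a nonnegative mixture of the functions $(\,\cdot-\lambda)_+$, $\lambda\ge0$.

\begin{lemma}\label{lem:p}
An enumeration that satisfies \eqref{PS} for some $p\in(2,\infty)$ is a Schwarz order.
\end{lemma}
\begin{proof}
Let $\phi_{t,L}(a)=\min\{(a-t)_+,L\}$. Translation and scaling give
\[
\int_0^\infty\!\!\int_\R|\phi_{t,L}(a)-\phi_{t,L}(b)|^p\,dt\,\frac{dL}{L^p}=c_p|a-b|^2 .
\]
Here $0<c_p<\infty$, because the inner integral is at most $(1+L)\min\{1,L\}^p$ when $|a-b|=1$. Rearrangement commutes with the nondecreasing function $\phi_{t,L}-\phi_{t,L}(0)$. Apply \eqref{PS} to $\phi_{t,L}(u)-\phi_{t,L}(0)$ and integrate.
\end{proof}

\subsection{Ordered walks}
The following setting is stable under the quotients that we will take.

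\begin{definition}
An \emph{ordered walk} consists of an enumerated set $V$ with $|V|\ge2$ and a symmetric, irreducible, stochastic matrix $M$ on $V$ such that $M(x,x)\ge\frac12$, $M$ is invariant under a transitive group, and
\begin{equation}\label{MPS}
\ip{Mu}{u}\le\ip{Mu^\#}{u^\#}
\end{equation}
for all finitely supported $u\ge0$.
\end{definition}

Applying \eqref{MPS} to $(u-t)_+$ and letting $t\downarrow0$ extends it to all nonnegative $u\in l^2(V)$. If $w$ is a homogeneous weight with row sum $k$ and $M=\frac12(I+w/k)$, then $\mathcal E_w(u)=2k(\|u\|_2^2-\ip{Mu}u)$. So a Schwarz order for $w$ gives an ordered walk. The \emph{Green function} of the walk is
\[
H=(I-\tfrac12M)^{-1}=\sum_{l\ge0}2^{-l}M^l .
\]
It is symmetric, has strictly positive entries, and is invariant under every permutation that preserves $M$.

\section{Level sets of the Green function}

Throughout Sections 3 and 4 we fix an ordered walk.

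\subsection{Monotonicity and cases of equality}
The first lemma says that the walk is stochastically monotone in the sense of \cite{Da}.

\begin{lemma}\label{lem:mono}
$M$ and $H$ map nonnegative decreasing $l^2$ functions to decreasing functions.
\end{lemma}
\begin{proof}
Such a function is a sum of nonnegative multiples of the functions $\one_{F_n}$. So it suffices to prove that $M\one_{F_n}(x_i)\ge M\one_{F_n}(x_{i+1})$. If $i=n$, the left side is at least $\frac12$ and the right side is at most $\frac12$. If $i\ne n$, take
\[
u=\one_{F_n}+\varepsilon\one_{F_{i-1}\cup\{x_{i+1}\}},\qquad\text{so that}\qquad u^\#=\one_{F_n}+\varepsilon\one_{F_i}.
\]
Comparing the terms of order $\varepsilon$ in \eqref{MPS} gives the claim.
\end{proof}

\begin{lemma}\label{lem:eq}
Let $f\ge0$ be finitely supported. If $\ip{Hf}f=\ip{Hf^\#}{f^\#}$, then $(Hf)^\#=H(f^\#)$.
\end{lemma}
\begin{proof}
The strictly concave functional $J_f(u)=2\ip fu-\ip{(I-\frac12M)u}u$ on $l^2(V)$ attains its maximum $\ip{Hf}f$ only at $Hf$. For $u=Hf$, the Hardy-Littlewood inequality and \eqref{MPS} give
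\[
J_{f^\#}(u^\#)\ge J_f(u)=\ip{Hf}{f}=\max J_{f^\#}.
\]
Hence $u^\#=H(f^\#)$.
\end{proof}

\subsection{Cells and spheres}
Put $\varphi_n=H\one_{F_n}$. This function is positive, decreasing and in $l^2$. Its level sets are therefore finite intervals $\Lambda_0\prec\Lambda_1\prec\cdots$ of the enumeration. We call them the \emph{cells} of $F_n$.

\begin{prop}\label{prop:cells}
Fix $n$.
\begin{enumerate}[(i)]
\item $F_n$ is a union of cells. The operators $M$ and $H$ preserve the space of $l^2$ functions that are constant on cells.
\item For any cells $\Lambda,\Lambda'$, the multiset of values of $H(z,\cdot)$ on $\Lambda'$ is the same for all $z\in\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $U_j=\Lambda_0\cup\dots\cup\Lambda_j$, and write $\varphi_n=\sum_j\alpha_j\one_{U_j}$ with all $\alpha_j>0$. The equation $H=I+\frac12MH$ gives
\[
\varphi_n=\one_{F_n}+\frac12\sum_j\alpha_jM\one_{U_j}.
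\]
Every term on the right is decreasing, and the sum is constant on each cell. So every term is constant on each cell. This proves the assertion for $F_n$ and $M$, and hence for $H$.

(ii) Let $U$ be the union of the cells before $\Lambda$, and let $z'$ be the first vertex of $\Lambda$. For $f=\one_U+\one_{\{z\}}$ we have $f^\#=\one_U+\one_{\{z'\}}$. Since $H\one_U$ is constant on $\Lambda$ and $H(z,z)=H(z',z')$, Lemma~\ref{lem:eq} applies and gives $(Hf)^\#=H(f^\#)$. By (i), for every $j$,
\[
\ip{Hf}{\one_{U_j}}=\ip f{H\one_{U_j}}=\ip{f^\#}{H\one_{U_j}}=\ip{(Hf)^\#}{\one_{U_j}} .
\]
Thus the values of $Hf$ on $U_j$ are its $|U_j|$ largest values, which are the values of $H(f^\#)$ on $U_j$. Since $j$ is arbitrary, $Hf$ and $H(f^\#)$ have the same multiset of values on each cell. Subtracting $H\one_U$, which is constant on each cell, proves (ii).
\end{proof}

Let $\eta_0>\eta_1>\cdots$ be the values of $H(x_1,\cdot)$. By transitivity every row of $H$ has these values, and we define $\rho$ by
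\[
H(x,y)=\eta_{\rho(x,y)}.
\]
The function $\rho$ is symmetric and invariant. The cells of $F_1$ are the \emph{spheres} $\Sigma_i=\{z:\rho(x_1,z)=i\}$, and $\Sigma_0=\{x_1\}$ by Proposition~\ref{prop:cells}(i). A \emph{ball} is a set $\Sigma_0\cup\dots\cup\Sigma_j$. A function is \emph{radial} if it is constant on spheres. Proposition~\ref{prop:cells}(ii) with $n=1$ and transitivity give the following.

\begin{corollary}\label{cor:scheme}
The number of vertices $v$ with $\rho(x,v)=i$ and $\rho(z,v)=j$ depends only on $i$, $j$ and $\rho(x,z)$.
\end{corollary}

In the language of \cite{BCN}, $\rho$ is a symmetric association scheme. Let $Y$ be the graph on $V$ in which $x$ and $y$ are adjacent if $\rho(x,y)=1$. We call it the \emph{nearest-point graph} and denote its degree by $q$. For $\rho(x,z)=i$, let $c_i$, $a_i$, $b_i$ be the numbers of $Y$-neighbours $y$ of $x$ with $\rho(y,z)<i$, $\rho(y,z)=i$, $\rho(y,z)>i$, respectively. They depend only on $i$. In particular, the roles of $x$ and $z$ may be exchanged.

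\begin{lemma}\label{lem:ends}
\begin{enumerate}[(i)]
\item If $z$ is the first vertex of a sphere, then $\rho(z,\cdot)$ is nondecreasing along every sphere. If $z$ is the last vertex of a sphere, then $\rho(z,\cdot)$ is nonincreasing along every sphere.
\item If $\Sigma_{i+1}\neq\emptyset$, then $b_i\le1$ or $c_{i+1}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z=x_n$. If $z$ is first, then $\varphi_{n-1}$ is radial and $\varphi_{n-1}+H(z,\cdot)$ is decreasing. If $z$ is last, then $\varphi_n$ is radial and $\varphi_n-H(z,\cdot)$ is decreasing.

(ii) Let $z$ be the last vertex of $\Sigma_i$ and $z'$ the first of $\Sigma_{i+1}$. Suppose $b_i\ge2$ and $c_{i+1}\ge2$. By (i), the first two vertices $x_2,x_3$ of $\Sigma_1$ satisfy $\rho(\cdot,z)\ge i+1$ and $\rho(\cdot,z')\le i$. Then
\[
\varphi_3(z)\le\eta_i+2\eta_{i+1}<\eta_{i+1}+2\eta_i\le\varphi_3(z').
\]
This is impossible, since $z\prec z'$ and $\varphi_3$ is decreasing.
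\end{proof}

\section{Proof of Theorem \ref{thm:weights}}

\subsection{The nearest-point graph}
Call $i$ and $j$ \emph{linked} if there are three vertices with mutual $\rho$-values $1,i,j$. By Corollary~\ref{cor:scheme}, every vertex of $\Sigma_i$ then has a $Y$-neighbour in $\Sigma_j$, and there is a vertex $v$ with $\rho(x_1,v)=i$ and $\rho(x_2,v)=j$. The same holds with $i$ and $j$ exchanged. In particular, the $Y$-component $C$ of $x_1$ is a union of spheres. Call a set \emph{closed} if it is a union of $Y$-components.

\begin{lemma}\label{lem:jump}
Let $i$ and $j$ be linked, with $j\ge i+2$. Then $Z=\Sigma_{i+1}\cup\dots\cup\Sigma_{j-1}$ is closed, and $\Sigma_i\not\subset C$.
\end{lemma}
\begin{proof}
Choose $v\in\Sigma_i$ with $\rho(x_2,v)=j$, and $v'\in\Sigma_j$ with $\rho(x_2,v')=i$. Then $\varphi_2(v)=\varphi_2(v')=\eta_i+\eta_j$. The set $Z$ lies between $v$ and $v'$, so $v$, $v'$ and $Z$ belong to one cell $\Lambda$ of $F_2$. For $z\in Z$, the equation
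\[
\eta_{\rho(x_1,z)}+\eta_{\rho(x_2,z)}=\eta_i+\eta_j
\]
forces $i<\rho(x_2,z)<j$. So an index strictly between $i$ and $j$ is linked only to such indices, and $Z$ is closed.

A vertex of $Z$ has all its $q$ $Y$-neighbours in $\Lambda$. By Proposition~\ref{prop:cells}(ii) with $n=2$, the same is true of every vertex of $\Lambda$. Hence $\Lambda$ is closed. The cell of $x_1$ is $\{x_1,x_2\}$, because $\varphi_2\le2\eta_1<\eta_0+\eta_1$ elsewhere. Since $|\Lambda|\ge3$, we have $x_1\notin\Lambda$, and therefore $v\notin C$.
\end{proof}

A \emph{cocktail party graph} is a complete graph with a perfect matching removed. It is a power of an even cycle.

\begin{prop}\label{prop:component}
The component $C$ is a ball or all of $V$, and $\rho$ is the graph distance of $Y$ on $C$. The graph $Y|_C$ is a clique, a cycle, a cocktail party graph, or a tree of cliques $X_{m,s}$. In the last case $C=V$.
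\end{prop}
\begin{proof}
By Lemma~\ref{lem:jump}, an index occurring in $C$ is linked only to indices that differ from it by at most one. This proves the first sentence. In the rest of the proof, adjacency and distance refer to $Y$.

\underline{Case I}: $b_1=0$. Then $C$ is a clique.

\underline{Case II}: $b_1=1$. Then $q\ge2$. If $q=2$, then $C$ is a cycle or $X_{2,2}$. Let $q\ge3$. Every vertex of $\Sigma_1$ is adjacent to all other vertices of $\Sigma_1$ but one. So two nonadjacent vertices of $\Sigma_1$ have at least $q-1$ common neighbours, and $c_2\ge q-1$. Since $|\Sigma_2|=q/c_2$ is an integer, $c_2=q$. Thus $C$ has $q+2$ vertices and is a cocktail party graph.

\underline{Case III}: $b:=b_1\ge2$. Lemma~\ref{lem:ends}(ii) gives $c_2=1$. Hence the neighbourhood of a vertex contains no induced path on three vertices, so it is a disjoint union of cliques. With $s=a_1+2$ we get
\[
q=m(s-1),\qquad b=(m-1)(s-1)
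\]
for some $m\ge2$, and each edge lies in a unique clique of size $s$. We prove by induction that
\begin{equation}\label{array}
c_i=1,\qquad a_i=s-2,\qquad b_i=b\qquad\text{for all }i\ge1 .
\end{equation}
This is true for $i=1$. Assume it for all indices up to $i$. By Lemma~\ref{lem:ends}(ii), $c_{i+1}=1$. Let $z\in\Sigma_{i+1}$, and consider the clique through $z$ and its unique neighbour in $\Sigma_i$. Its other $s-2$ vertices lie in $\Sigma_{i+1}$. Hence $a_{i+1}\ge s-2$.

Suppose that $a_{i+1}\ge s-1$. Let $z_1\prec\dots\prec z_s$ be the first $s$ vertices of $\Sigma_{i+1}$. By Lemma~\ref{lem:ends}(i), $z_1$ is adjacent to $z_2,\dots,z_s$. The same lemma, applied to $x_2$, shows that
\[
D=\{z\in\Sigma_{i+1}:\rho(x_2,z)=i\}
\]
is an initial part of $\Sigma_{i+1}$. Its size is $|\Sigma_{i+1}|c_{i+1}/q=b^i$. If $b^i\ge s$, then $z_1$ is at distance $i$ from $x_2$ and has $s-1$ neighbours at that same distance. This contradicts $a_i=s-2$.

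Otherwise $b^i\le s-1$. Since $b\ge\max\{2,s-1\}$, this forces $i=1$ and $b=s-1\ge2$, so that $D=\{z_1,\dots,z_{s-1}\}$. As $a_1\ge1$, Lemma~\ref{lem:ends}(i) shows that $x_3$ is adjacent to $x_2$. Let $D'$ be the set of neighbours of $x_3$ in $\Sigma_2$. It is nonempty, and it is disjoint from $D$ because $c_2=1$. We have
\[
\varphi_3=\eta_1+2\eta_2\ \text{ on }D',\qquad\varphi_3\le3\eta_2\ \text{ on }\Sigma_2\setminus(D\cup D').
\]
Hence $z_s\in D'$. Now the nonadjacent vertices $x_3$ and $z_1$ have the two common neighbours $x_2$ and $z_s$, contradicting $c_2=1$.

So $a_{i+1}=s-2$ and $b_{i+1}=b$, which proves \eqref{array}. Thus every vertex $z\ne x_1$ of $C$ has exactly one neighbour closer to $x_1$, and the neighbours of $z$ in its own sphere lie in the clique through that edge. The incidence graph of vertices and maximal cliques is therefore a tree, and $Y|_C=X_{m,s}$.

Finally, balls are finite, so an infinite $C$ equals $V$.
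\end{proof}

\subsection{Passing to a quotient}
Suppose $C\ne V$. Call the components of $Y$ \emph{blocks}. They are finite and form an invariant partition of $V$.

\begin{prop}\label{prop:quotient}
The blocks are intervals of the enumeration. The operators $M$ and $H$ preserve the functions that are constant on blocks. The restriction of $M$ to these functions defines an ordered walk on the set of blocks, and each of its spheres is a union of spheres of $V$.
\end{prop}
\begin{proof}
Let $C(x)$ be the block of $x$. Since $C$ is a ball, $H\one_C$ is radial. By transitivity, $H\one_{C(x)}(z)$ depends only on $\rho(x,z)$. Hence
\[
H\one_{C(x)}(z)=H\one_{C(z)}(x),
\]
and the right side depends on $z$ only through $C(z)$. The same argument applies to $M$.

Suppose that $F_n\neq V$ is a union of blocks. Let $z\in C(x_{n+1})$ and $v\notin F_n\cup C(x_{n+1})$. Then
\[
\varphi_n(z)=\varphi_n(x_{n+1})\ge\varphi_n(v),\qquad H(x_{n+1},z)>H(x_{n+1},v).
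\]
So $\varphi_{n+1}(z)>\varphi_{n+1}(v)$, and $z\prec v$. By induction, all blocks are intervals.

Consequently, if $u$ is constant on blocks then so is $u^\#$, and \eqref{MPS} passes to the quotient. The other properties of an ordered walk are clearly inherited. The Green function of the quotient is the restriction of $H$. Its spheres are thus the level sets of the radial function $H\one_C$.
\end{proof}

We now iterate. Put $V_0=V$, and let $Y_i$ be the nearest-point graph of $V_i$. If $Y_i$ is disconnected, let $V_{i+1}$ be the set of its components, with the quotient walk. If $Y_t$ is connected, stop. The points of $V_i$, regarded as subsets of $V$, are called \emph{$i$-blocks}. They are finite intervals of equal size. We write $C_i$ for the $i$-block of $x_1$.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
If the iteration never stops, the sets $C_i$ are strictly increasing initial segments, and (a) holds.

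Otherwise $V_t$ is infinite, so $Y_t=X_{m,s}$ by Proposition~\ref{prop:component}. Let $\pi:V\to V_t$ be the projection. A sphere of positive radius in $X_{m,s}$ consists of at least two consecutive $t$-blocks. The function $M(x_1,\cdot)$ has the same sum over each of them, by Proposition~\ref{prop:cells}(i) applied to $V_t$. Since it is decreasing, it is constant on their union. The constant is nonincreasing in the radius, and (b) follows by transitivity.
\end{proof}

\section{Classification of the graphs}

In this section we prove that (i) implies (iii) in Theorem~\ref{thm:main}. By Lemma~\ref{lem:p}, $G$ has a Schwarz order, and we use the ordered walk associated with its adjacency matrix. The function $M(x_1,\cdot)$ is radial and decreasing, so $N[x_1]$ is a ball. No $i$-block contains $N[x_1]$. Indeed, by transitivity no edge would leave such a block, whereas $G$ is connected and $|V_i|\ge2$. Hence $C_i\subsetneq N[x_1]$, and all blocks are cliques of $G$.

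\subsection{Infinite graphs}
Since $N[x_1]$ is finite, the iteration stops. The proof of Theorem~\ref{thm:weights} gives an $r\ge1$ such that vertices in different $t$-blocks are adjacent exactly when these blocks are within distance $r$ in $X_{m,s}$. The blocks are cliques, so $G\cong X_{m,s}^{\,r}[K_n]$ with $n=|C_t|$.

\subsection{Finite graphs}
We use induction on $|V|$. If $t=0$, then $G$ is a power of a clique, a cycle or a cocktail party graph. So $G$ is a power of a cycle, or it is $K_2$, the complement of $I_{1,0}$.

Let $t\ge1$. If $N[x_1]$ is a union of $1$-blocks, then $G=G'[K_n]$ for a connected vertex-transitive graph $G'$ on $V_1$, with $n=|C_1|$. The graph $G'$ has a Schwarz order by Proposition~\ref{prop:quotient}, and the induction hypothesis applies to it.

Assume from now on that $N[x_1]$ splits a $1$-block. Then for each $1\le i\le t$ it splits exactly one $i$-block $C_i'$, and $C_1'\subset\dots\subset C_t'$. The vertex $x_1$ is adjacent to all other vertices before $C_i'$ and to none after it. All blocks in one sphere of $V_i$ contain the same number of neighbours of $x_1$. Hence
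\begin{equation}\label{singleton}
\{C_i'\}\text{ is a sphere of }V_i .
\end{equation}
By Proposition~\ref{prop:quotient} and transitivity, every $i$-block has a unique partner to which it is joined by some but not all possible edges. Let $B_i$ be the bipartite graph formed by the non-edges of $G$ between $C_i$ and $C_i'$. Every pair of partners carries a copy of $B_i$. We will show that the complement of $G$ belongs to $\mathcal B$.

\underline{Step 1}: The complement of $G$ is a disjoint union of copies of $B_t$.

The graph $Y_t$ is a clique, a cycle or a cocktail party graph. In these graphs, a sphere of positive radius with only one point is the last sphere. By \eqref{singleton}, $C_t'$ is the last $t$-block, so it contains all vertices outside $N[x_1]$. The claim follows by transitivity.

\underline{Step 2}: If $1\le i<t$ and $B_i\in\mathcal B$, then $B_{i+1}\in\mathcal B$.

For $0\le i<t$, regard $C_{i+1}'$ as a subset of $V_i$. It is a component of $Y_i$. By \eqref{singleton} and Proposition~\ref{prop:quotient}, it is also a union of consecutive spheres of $V_i$. A component has no proper nonempty closed subset, so Lemma~\ref{lem:jump} gives:
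\begin{equation}\label{nojump}
\text{$Y_i$-neighbours in $C_{i+1}'$ lie in equal or consecutive spheres of $V_i$.}
\end{equation}
Now let $i\ge1$. Cliques, cycles and cocktail party graphs have no cut vertex. By \eqref{singleton} and \eqref{nojump}, $C_i'$ is therefore the first or the last $i$-block in $C_{i+1}'$.

If it is the last, then $x_1$ is adjacent to all of $C_{i+1}'\setminus C_i'$. By transitivity, $B_{i+1}$ is a disjoint union of copies of $B_i$. If it is the first, then $x_1$ has no neighbour in $C_{i+1}'\setminus C_i'$. In that case the bipartite complement of $B_{i+1}$ is a disjoint union of copies of the bipartite complement of $B_i$.

\underline{Step 3}: $B_1\in\mathcal B$.

Let $n=|C_1|$. The edges of $G$ between $C_1$ and $C_1'$ form a regular bipartite graph of some degree $\delta$, with $0<\delta<n$. It suffices to show that this graph is $I_{n,\delta}$. This is clear if $\delta=1$ or $\delta=n-1$, so assume $2\le\delta\le n-2$.

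Let $\Sigma_r$ be the last sphere in $N[x_1]$. Fix $z\in C_1'$, and split $C_1$ into $U=N[z]\cap C_1$ and $U'=C_1\setminus U$. Both sets have at least two elements. By \eqref{nojump} and transitivity, a vertex of $U$ has either $0$ or $b_r$ $Y$-neighbours in $U'$. Likewise a vertex of $U'$ has either $0$ or $c_{r+1}$ $Y$-neighbours in $U$. By Lemma~\ref{lem:ends}(ii), after possibly exchanging the names of the two sets, every vertex of $U$ has at most one $Y$-neighbour in $U'$. This is impossible in a clique. In a cocktail party graph it forces $|U'|=2$ and $|U|\le2$, so that the graph is a $4$-cycle. Hence the components of $Y$ are cycles of length $n\ge4$.

Let $x_j$ be the first vertex of $C_1'$. The function $\varphi_{j-1}$ is constant on $C_1'$, and $\varphi_j$ is decreasing. So $C_1'$ is enumerated by distance from $x_j$ along the cycle, and its initial part $N[x_1]\cap C_1'$ is an arc. By transitivity, the neighbours of any vertex in its partner block form an arc of length $\delta$.

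Suppose two vertices of $C_1$ have the same arc. Their transposition is then an automorphism of $G$, and hence of $Y$. So $n=4$, $\delta=2$, and the two vertices are opposite on the cycle. A vertex of their common arc is adjacent in $C_1$ to these two vertices only, and they do not form an arc. This is a contradiction. Thus each of the $n$ arcs of length $\delta$ in $C_1'$ occurs exactly once, and the graph is $I_{n,\delta}$.

The three steps show that the complement of $G$ lies in $\mathcal B$. \qed

\section{Discrete rearrangement inequalities}

\subsection{The graphs of Theorem \ref{thm:main}}
Let $P$ and $Q$ be enumerated sets and $R\subset P\times Q$. Write $R(S,T)=|R\cap(S\times T)|$. We call the relation $R$ \emph{extremal} if
\[
R(S,T)\le R(S^\#,T^\#)\qquad\text{for all finite }S\subset P,\ T\subset Q.
\]
Lemma~\ref{lem:pol} in the appendix gives a criterion for this in terms of reflections. The next lemma adapts Pruss's argument for trees and cycles.

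\begin{lemma}\label{lem:basic}
Each $X_{m,s}$ and each cycle has an enumeration for which all the relations $\{d\le j\}$ are extremal. The edge relation of $I_{n,\delta}$ is extremal for suitable enumerations of its sides.
\end{lemma}
\begin{proof}
Root $T_{m,s}$ at a vertex of $X_{m,s}$, and order the children of each node. Enumerate $X_{m,s}$ by depth, and lexicographically within each depth. Given $v\prec v'$, let $o$ be their midpoint in $T_{m,s}$, and let $O$ and $O'$ be the components of $T_{m,s}\setminus\{o\}$ that contain them. There is an involutive automorphism $\sigma$ that exchanges $O$ and $O'$, sends $v$ to $v'$, and fixes everything else.

If $v$ has smaller depth than $v'$, then $O$ contains the root, and $\sigma$ strictly increases the depth on $O$. If the depths are equal, then $O$ and $O'$ descend from two children of $o$, with $O$ coming first. In both cases $y\prec\sigma y$ for all vertices $y$ of $X_{m,s}$ in $O$. For $y,y'\in O$, the path from $y$ to $\sigma y'$ passes through $o$, so $d(y,y')\le d(y,\sigma y')$. Hence $\sigma$ is a reflection, and Lemma~\ref{lem:pol} applies.

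For the remaining graphs, work on the circle $\R/n\Z$. Let $P$ be the set of integer points, and let $Q$ be either $P$ or $P+\frac12$. Enumerate both by distance from the point $\frac14$. Two points $v,v'$ of $P$, or of $Q$, are exchanged by the map $y\mapsto v+v'-y$. A point precedes its image exactly when it lies in the open half-circle containing $\frac14$. So this map is a reflection for each relation $\{\operatorname{dist}\le h\}$. These relations include those of the cycle, and $h=(\delta-1)/2$ gives $I_{n,\delta}$, with $Q=P$ for odd $\delta$ and $Q=P+\frac12$ for even $\delta$.
\end{proof}

\begin{lemma}\label{lem:B}
For $B\in\mathcal B$, the complement of $B$ has an enumeration for which the relation $\{d\le1\}$ is extremal.
\end{lemma}
\begin{proof}
By induction on its construction, $B$ is regular, its automorphisms are transitive on each side, and some automorphism exchanges the sides. Let $\delta$ be its degree and $R\subset P\times Q$ its edge relation. We first show that $R$ is extremal for suitable enumerations. Lemma~\ref{lem:basic} treats $I_{n,\delta}$, so we only have to consider the two operations.

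The bipartite complement $R'$ satisfies
\begin{equation}\label{compl}
R'(S,T)=|S||T|-\delta|S|+R(S,Q\setminus T).
\end{equation}
It is therefore extremal once the enumeration of $Q$ is reversed. Similarly,
\[
R(P\setminus S,Q\setminus T)-R(S,T)=\delta(|P|-|S|-|T|),
\]
so $R$ remains extremal if both enumerations are reversed.

Next, consider a disjoint union of isomorphic copies, each with its own extremal enumerations, and list the copies one after another. Two points on the same side in different copies are exchanged by an involution that swaps these two copies isomorphically and fixes the others. This involution is a reflection. We may also rearrange $S$ and $T$ inside any one copy. Unless $(S,T)=(S^\#,T^\#)$, one of these moves lowers the sum of the ranks of the elements without lowering $R(S,T)$. Hence the union is extremal.

Finally, enumerate $V=P\cup Q$ by listing $P$ in its order and then $Q$ in reverse. Regard the adjacency relation of $B$ as a subset of $V\times V$, and enumerate the second factor backwards. This relation is a disjoint union of two copies of $R$. The first, in $P\times Q$, carries the given enumerations, and the second, in $Q\times P$, carries the reversed ones. So it is extremal. Its complement in $V\times V$ is the relation $\{d\le1\}$ of the complement of $B$, and \eqref{compl} completes the proof.
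\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i), and Section 5 shows that (i) implies (iii). Assume (iii). If $G_0$ is the complement of a graph in $\mathcal B$, then it has diameter at most two, because it is connected and both sides are cliques. So Lemmas~\ref{lem:basic} and~\ref{lem:B} show that in all cases $G_0$ has an enumeration for which every relation $\{d\le j\}$ is extremal. Decomposing $u$, $v$ and $\kappa$ into level sets gives \eqref{Riesz} on $G_0$.

Enumerate $G=G_0[K_n]$ clique by clique. Given finite $S,T$, let $u,v:G_0\to\{0,\dots,n\}$ count their points in each clique. For $j\ge1$, the number of pairs in $S\times T$ within distance $j$ is
\[
\sum_{d(x,y)\le j}u(x)v(y).
\]
This sum is linear in $u$. We can therefore transfer points between two partly filled cliques, in a direction that does not lower the sum, until at most one partly filled clique remains. We do the same for $v$, and then apply \eqref{Riesz} on $G_0$. The resulting functions are those of $S^\#$ and $T^\#$. The case $j=0$ is trivial, so \eqref{Riesz} holds on $G$.

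Since $G$ is regular, the extremality of $\{d\le1\}$ gives $E(S^\#,V\setminus T^\#)\le E(S,V\setminus T)$ for finite $S\subset T$. Now \eqref{coarea} gives \eqref{PS} for all $p$.
\end{proof}

\subsection{Lattice graphs}
We turn to Theorem~\ref{thm:lattice}. The inequality of Loomis and Whitney \cite{LW} gives the edge-isoperimetric inequality
\begin{equation}\label{iso}
E(S,S^c)\ge2d\,|S|^{1-1/d}\qquad\text{for finite nonempty }S\subset\Z^d .
\end{equation}
Let $s_k$ and $n_k$ be the numbers of points with $\|x\|_1=k$ and $\|x\|_1\le k$. The generating function $g(t)=\sum_k s_kt^k=\big(\frac{1+t}{1-t}\big)^d$ satisfies $g'=2d\,g/(1-t^2)$. Hence $(k+1)s_{k+1}\le2d\,n_k$. Also $n_k\le t^{-k}g(t)$ for $0<t<1$, and we take $t=k/(k+d)$. This gives
\begin{equation}\label{count}
\frac{n_{k+1}}{n_k}\le1+\frac{2d}{k+1},\qquad n_k^{1/d}\le\Big(1+\frac dk\Big)^{k/d}\Big(1+\frac{2k}d\Big),
\end{equation}
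the second bound for $k\ge1$.

\begin{lemma}\label{lem:chain}
There is an absolute integer $L$ such that all finite sets $S_0\subset S_1\subset\dots\subset S_L\subset\Z^d$ satisfy
\[
E\big(S_0^\#,(S_L^\#)^c\big)\le L\sum_{i=0}^{L-1}E(S_i,S_{i+1}^c).
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=10^{-4}$, $A=4e(1+1/\varepsilon)(2+1/\varepsilon)$ and $L=\lceil2A\rceil$. Let $n=|S_0|$ and $N=|S_L|$. We may assume that the left side is positive. Choose $k\ge0$ with $n_k\le n<n_{k+1}$, and put $\alpha=(k+1)/d$. An edge leaving $F_n$ ends at a point of norm $k+1$ or $k+2$. Hence $N<n_{k+2}$, and the left side is at most $2d\min\{n,n_{k+2}-n_k\}$. By \eqref{count},
\begin{equation}\label{ratio}
n_{k+2}\le(1+2/\alpha)^2\,n_k .
\end{equation}

\underline{Case I}: $\alpha\ge\varepsilon$. By \eqref{count}, $n^{1/d}\le e(1+2\alpha)$. Together with \eqref{ratio} this gives
\[
N-n\le n_{k+2}-n_k\le\frac4\alpha\Big(1+\frac1\alpha\Big)n\le A\,n^{1-1/d}.
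\]
So some $i$ satisfies $|S_{i+1}\setminus S_i|\le\frac12n^{1-1/d}$. For this $i$, \eqref{iso} gives
\[
E(S_i,S_{i+1}^c)\ge E(S_i,S_i^c)-2d\,|S_{i+1}\setminus S_i|\ge d\,n^{1-1/d}.
\]
The left side in the lemma is at most $2dA\,n^{1-1/d}$, so the claim follows.

\underline{Case II}: $\alpha<\varepsilon$. It suffices to show that $\sum_iE(S_i,S_{i+1}^c)\ge dn$. Let $\theta$ be the norm of the transition matrix of simple random walk restricted to $S_L$. We bound it by the argument of Cheeger's inequality, as in \cite{Mo}. Let $f\ge0$ be an eigenfunction for $\theta$ with $\|f\|_2=1$, extended by zero. Then $\sum_{xy\in E}(f(x)\pm f(y))^2=2d(1\pm\theta)$. Applying \eqref{iso} to the level sets of $f^2$, and then the Cauchy-Schwarz inequality, we get
\[
2d\,N^{-1/d}\le\sum_{xy\in E}|f(x)^2-f(y)^2|\le2d\sqrt{1-\theta^2}.
\]
Use \eqref{count} with $(k+2)/d\le2\alpha$ and the inequality $\log(1+x)\le\sqrt x$. This gives
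\[
\theta^2\le\frac{2\log N}d\le2\big(\sqrt{2\alpha}+4\alpha\big)\le6\sqrt\alpha .
\]
Start a simple random walk $(\xi_i)$ uniformly on $S_0$. Since $L\ge8$, the probability that it stays in $S_L$ up to time $L$ is at most
\[
\theta^L\sqrt{N/n}\le6^4\alpha^2(1+2/\alpha)<\tfrac12 .
\]
Thus, with probability at least $\frac12$, there is an $i<L$ with $\xi_i\in S_i$ and $\xi_{i+1}\notin S_{i+1}$. The law of $\xi_i$ is pointwise at most $1/n$. So for each $i$ this event has probability at most $E(S_i,S_{i+1}^c)/(2dn)$. Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Fix $\lambda\ge0$. For $t\ge0$, apply Lemma~\ref{lem:chain} to the sets $S_i=\{u>t+(L-i)\lambda\}$, and integrate in $t$. By \eqref{coarea},
\[
\sum_{xy\in E}\big(|u^\#(x)-u^\#(y)|-L\lambda\big)_+\le L^2\sum_{xy\in E}\big(|u(x)-u(y)|-\lambda\big)_+ .
\]
Dividing by $C=L^2$ proves the theorem for $\Phi=(\,\cdot-\lambda)_+$. The general case follows by taking mixtures. For $p=\infty$, take $\lambda=\|\nabla u\|_\infty$.
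\end{proof}

We have made no attempt to optimize $C$.

\section{Applications}

\subsection{Invariant energies on groups}
\begin{corollary}\label{cor:groups}
Let $\Gamma$ be an infinite, finitely generated group. Let $\mu\ge0$ be a symmetric summable function on $\Gamma$ whose support generates $\Gamma$. If the energy
\[
\sum_{x,y}\mu(x^{-1}y)|u(x)-u(y)|^2
\]
has a Schwarz order, then $\Gamma$ is virtually free. In particular, no such energy on $\Z^d$, $d\ge2$, has a Schwarz order.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:weights} to the action of $\Gamma$ on itself. We may assume that $x_1$ is the identity. The block of the identity in an invariant partition is a subgroup. So (a) would make $\Gamma$ an increasing union of finite subgroups, which is impossible. In case (b), $\Gamma$ acts on the tree $T_{m,s}$ with finite stabilizers and finitely many orbits. Such a group is virtually free \cite{KPS}.
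\end{proof}

The corollary applies, for example, to the fractional Laplacians on $\Z^d$. Thus no choice of translation invariant energy restores an exact rearrangement by enumeration in dimension two or more.

\subsection{Faber-Krahn inequalities}
For a finite set $\Omega\subset V$ and $1\le p<\infty$, let $\lambda_p(\Omega)$ be the minimum of $\|\nabla u\|_p^p/\|u\|_p^p$ over nonzero $u$ supported in $\Omega$. Replacing $u$ by $|u|^\#$ gives the following.

\begin{corollary}
On every graph in Theorem~\ref{thm:main}(iii), with the enumeration of Section 6.1, one has $\lambda_p(\Omega^\#)\le\lambda_p(\Omega)$ for all $\Omega$ and $p$.
\end{corollary}

\begin{remark}
The classification cannot extend to $p=1$ or $p=\infty$, since $\Z^2$ has enumerations satisfying \eqref{PS} for each of these exponents \cite{St}. We do not know whether it extends to $1<p<2$. It does for triangle-free graphs, by the following direct argument.

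Let $G$ be triangle-free and regular of degree $k\ge3$, and assume \eqref{PS} for some $p\in(1,\infty)$. Test it on $\one_{\{x\}}+\varepsilon\one_{N[x]\setminus\{x\}}$. The terms of order $\varepsilon$ show that $N[x_1]=F_{k+1}$. If $G$ has a shortest cycle, of length $l\ge4$, then testing on its indicator shows that $F_l$ spans at least $l$ edges. So $F_l$ is a chordless cycle. But $x_1$ has at least three neighbours in $F_l$, a contradiction. Hence $G$ is a tree. In particular, for $d\ge2$ and $1<p<\infty$ the constant in Theorem~\ref{thm:lattice} cannot be replaced by $1$, whichever enumeration is used.
\end{remark}

\appendix
\section{Polarization}

We recall the two-point argument of \cite{BT,Pruss} in the form used above. Let $P$ and $Q$ be enumerated sets and $R\subset P\times Q$. A \emph{reflection} is a pair of involutions of $P$ and $Q$, both written $\sigma$, which together preserve $R$ and satisfy
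\[
v\prec\sigma v,\quad v'\prec\sigma v',\quad(v,\sigma v')\in R\quad\Longrightarrow\quad(v,v')\in R .
\]
For a finite set $S$, the \emph{polarization} $S^\sigma$ is obtained by replacing $\sigma v$ by $v$ whenever $v\prec\sigma v$, $\sigma v\in S$ and $v\notin S$.

\begin{lemma}\label{lem:pol}
Every reflection satisfies $R(S,T)\le R(S^\sigma,T^\sigma)$. If any two points of $P$, and any two points of $Q$, are exchanged by a reflection, then $R$ is extremal.
\end{lemma}
\begin{proof}
Split $R(S,T)$ according to pairs of orbits of $\sigma$. If one of the orbits is a fixed point, the contribution does not change. Otherwise take $v\prec\sigma v$ and $v'\prec\sigma v'$, and put $\alpha=\one_R(v,v')$ and $\beta=\one_R(v,\sigma v')$, so that $\alpha\ge\beta$. The contribution is
\[
\beta\,|S\cap\{v,\sigma v\}|\,|T\cap\{v',\sigma v'\}|+(\alpha-\beta)\big(\one_S(v)\one_T(v')+\one_S(\sigma v)\one_T(\sigma v')\big).
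\]
Polarization preserves the first term and does not lower the second.

If $S\ne S^\#$, choose $v\prec\tilde v$ with $v\notin S$ and $\tilde v\in S$, and polarize both sets by a reflection exchanging $v$ and $\tilde v$. Argue in the same way if $T\ne T^\#$. Each step strictly lowers the sum of the ranks of the elements of $S$ and $T$. So the process ends at $(S^\#,T^\#)$.
\end{proof}

\end{document}
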